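\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BPi}{\mathbf{\Pi}}
\newcommand{\BSigma}{\mathbf{\Sigma}}
\newcommand{\BDelta}{\mathbf{\Delta}}
\newcommand{\BGamma}{\mathbf{\Gamma}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\rprod}{\mathop{\prod\nolimits'}\nolimits}

\begin{document}
\title{The basis problem for actions of non-Archimedean groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dichotomies of Silver, Harrington--Kechris--Louveau, and Hjorth--Kechris each characterize a level of potential Borel complexity by one forbidden equivalence relation. We settle the basis problem for isomorphism relations of countable structures at all higher levels. If $\BGamma$ is a Borel class containing $\BPi^0_3$, then every basis for those which are not potentially $\BGamma$ has size at least continuum, and this is witnessed by actions of abelian groups. In particular, no countable list of forbidden relations characterizes classifiability by countable sets of reals. We also prove a dichotomy at $\BPi^0_3$: the orbit equivalence relation of a non-Archimedean abelian group action is either reducible to $E_0^\omega$ or lies above a member of an explicit family, and one member suffices for groups of a given prime exponent. Our examples follow a construction of Allison and Shani, in which cyclic groups permute indiscernible orbits. We show that Borel reductions remember the orders of these groups.
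\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ and $F$ be equivalence relations on Polish spaces $X$ and $Y$. A map $f\colon X\to Y$ is a \textbf{homomorphism} from $E$ to $F$ if $x\mathrel{E}x'$ implies $f(x)\mathrel{F}f(x')$, and a \textbf{reduction} if the converse holds too. We write $E\leq_B F$ when there is a Borel reduction. By a \textbf{Borel class} we mean one of the classes $\BSigma^0_\xi$, $\BPi^0_\xi$. For such a class $\BGamma$, the relation $E$ is \textbf{potentially} $\BGamma$ if some Polish topology on $X$ with the same Borel sets makes $E$ a $\BGamma$ subset of $X\times X$. This property passes downward along $\leq_B$.

A \textbf{$\BGamma$-basis} for a class $\mathcal C$ of equivalence relations is a family $\mathcal F$ of equivalence relations, none potentially $\BGamma$, such that every $E\in\mathcal C$ is either potentially $\BGamma$ or satisfies $F\leq_B E$ for some $F\in\mathcal F$. Three central theorems of the subject provide bases with one element. Here $E_0$ is eventual equality on $2^\omega$, and $E_0^\omega$ is its countable power.

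\begin{theorem}[Silver \cite{Sil80}, Harrington--Kechris--Louveau \cite{HKL90}, Hjorth--Kechris \cite{HK01}]\label{thm:classical}
Let $E$ be a Borel equivalence relation.
\begin{enumerate}
\item Either $E$ is potentially $\BSigma^0_1$, or ${=_\R}\leq_B E$.
\item Either $E$ is potentially $\BPi^0_1$, or $E_0\leq_B E$.
\item Suppose $E$ is induced by a continuous action of a non-Archimedean Polish group with a two-sided invariant metric. Then either $E$ is potentially $\BSigma^0_2$, or $E_0^\omega\leq_B E$.
\end{enumerate}
\end{theorem}

For the relations in (3), the classes $\BPi^0_2$ and $\BSigma^0_3$ give the same notions as $\BPi^0_1$ and $\BSigma^0_2$ \cite{HKL98}. The Borel classes not accounted for are exactly those containing $\BPi^0_3$. They measure which invariants a classification needs. For example, an orbit equivalence relation of a non-Archimedean group is potentially $\BPi^0_3$ if and only if it is Borel reducible to $=^+$, the equality of countable sets of reals \cite{HKL98}.

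Does the sequence of dichotomies continue? This is an instance of the general basis problem for Borel equivalence relations (see \cite[Question 4.9]{Kan06}). Clemens, Lecomte, and Miller \cite{CLM17} proved anti-basis theorems for the class of \emph{all} Borel equivalence relations. In particular, that class has no one-element $\BGamma$-basis once $\BGamma$ contains $\BSigma^0_2$ (see also \cite[Section 9]{Cle20}). Such results do not pass to group actions, as Theorem~\ref{thm:classical}(3) shows. For group actions there is an ergodic obstruction to classification by $=^+$ and its iterates \cite{AS23,Sha26}, but to our knowledge even a one-element basis had not been excluded for any of the remaining classes.

We settle the problem for all of them.

\begin{theorem}\label{thm:main}
Let $\BGamma$ be $\BPi^0_\xi$ with $\xi\geq3$, or $\BSigma^0_\xi$ with $\xi\geq4$. There are continuum many Borel orbit equivalence relations, induced by continuous actions of non-Archimedean abelian Polish groups, such that none is potentially $\BGamma$, while every equivalence relation Borel reducible to two of them is potentially $\BGamma$.
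\end{theorem}

Thus every $\BGamma$-basis for a class containing these relations has size at least continuum. This applies to Borel orbit equivalence relations of Polish groups, and to Borel isomorphism relations of countable structures. For the groups in Theorem~\ref{thm:classical}(3), the least size of a $\BGamma$-basis is now known for every Borel class: it is either one or continuum.

The examples, given in Section~\ref{sec:lower}, adapt the construction which Allison and Shani \cite{AS23} used to find complicated actions of tame product groups. They are indexed by sets of primes. To control their common lower bounds we prove the following in Section~\ref{sec:upper}. For a set $\pi$ of primes, call a non-Archimedean abelian Polish group $G$ a \textbf{$\pi$-group} if, for each open subgroup $V$, every element of $G/V$ has finite order with all prime factors in $\pi$. Let $\pi'$ be the set of primes not in $\pi$.

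\begin{theorem}\label{thm:factor}
Let $E$ be a Borel orbit equivalence relation of a continuous action of a $\pi$-group. Let $F$ be Borel reducible to the orbit equivalence relation of a continuous action of a $\pi'$-group. Then every Borel homomorphism $f$ from $F$ to $E$ factors through $E_0^\omega$: there is a Borel homomorphism $t$ from $F$ to $E_0^\omega$ such that
\[t(u)\mathrel{E_0^\omega}t(u')\implies f(u)\mathrel{E}f(u').\]
\end{theorem}

A precedent is Shani's work \cite{Sha19}, which separates certain potentially $\BPi^0_3$ relations by algebraic properties of the acting groups, on comeager sets. Here we need control of all Borel homomorphisms on their entire domains, at every Borel rank.

\subsection{A dichotomy for $E_0^\omega$}
Although a $\BPi^0_3$-basis must be large, for abelian groups there is an explicit one. Call a subgroup $J\leq\Z^\omega$ \textbf{sparse} if it is a continuous homomorphic image of a non-Archimedean abelian Polish group, and a sequence in $\{0,1\}^\omega$ belongs to $J$ exactly when it has finite support. Define $E_J$ on $(2^\omega)^\omega$ by
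\[b\mathrel{E_J}b'\iff b\mathrel{E_0^\omega}b'\ \text{ and }\ \Big\langle\sum_i\big(b'(k,i)-b(k,i)\big):k<\omega\Big\rangle\in J.\]
For a sequence $\bar q=\langle q_k:k<\omega\rangle$ of primes, let $J_{\bar q}$ consist of all $c$ such that $q_k$ divides $c_k$ for all but finitely many $k$, and write $E_{\bar q}$ for $E_{J_{\bar q}}$. Say that $G$ is \textbf{elementary} if, for each open subgroup $V$, every element of $G/V$ has finite squarefree order.

\begin{theorem}\label{thm:dichotomy}
Let $E$ be induced by a continuous action of a non-Archimedean abelian Polish group $G$. Exactly one of the following holds:
\begin{enumerate}
\item $E\leq_B E_0^\omega$;
\item $E_J\leq_B E$ for some sparse $J$.
\end{enumerate}
No such $E_J$ is potentially $\BPi^0_3$. If $G$ is elementary, then in \emph{(2)} we can take $J=J_{\bar q}$ with $\bar q$ constant or strictly increasing. If $G$ has prime exponent $p$, we can take $\bar q=\langle p,p,\dots\rangle$.
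\end{theorem}

The relation $E$ is not assumed to be Borel. The theorem strengthens Allison's result \cite{All20}, itself an extension of work of Ding and Gao \cite{DG17}, that such an $E$ is reducible to $E_0^\omega$ if it is potentially $\BPi^0_3$. The two kinds of sequences $\bar q$ behave in opposite ways.

\begin{corollary}\label{cor:minimal}
Let $F$ be the orbit equivalence relation of a Borel action of a Polish group. Suppose that $F\leq_B E_{\bar q}$ and $F\not\leq_B E_0^\omega$.
\begin{enumerate}
\item If $\bar q$ is constant, then $F$ is Borel bireducible with $E_{\bar q}$.
\item If $\bar q$ is strictly increasing, then there are orbit equivalence relations $F_0,F_1\leq_B F$ of non-Archimedean abelian groups, neither potentially $\BPi^0_3$, all of whose common lower bounds are Borel reducible to $E_0^\omega$.
\end{enumerate}
\end{corollary}

So among isomorphism relations not reducible to $=^+$ there are minimal ones, and there are also ones with nothing minimal below them. Both results are proved in Section~\ref{sec:dichotomy}. We do not know whether the relations $E_J$ form a $\BPi^0_3$-basis for all Borel isomorphism relations.

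\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{Kec95,BK96,Gao09}. Abelian groups are written additively, $\Z_p$ is the cyclic group of order $p$, and $\Z_p^{<\omega}=\bigoplus_{n}\Z_p$. The stabilizer of $x$ is $G_x$, and $\forall^*$ and $\exists^*$ mean ``for comeager many'' and ``for nonmeager many''.

A Polish group is \textbf{non-Archimedean} if its open subgroups form a basis at the identity. For such an abelian group $G$ we fix a decreasing basis $V_0\supseteq V_1\supseteq\cdots$ of open subgroups. Each $G/V_n$ is countable, and every series in $G$ whose terms tend to $0$ converges.

\subsection{Group actions}

\begin{fact}\label{fact:actions}
Let $E$ be induced by a Borel action of a Polish group $G$ on a standard Borel space $X$.
\begin{enumerate}
\item \cite[5.2.1]{BK96} Some Polish topology generating the Borel structure of $X$ makes the action continuous.
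\item \cite[7.1.2]{BK96} If $E$ is Borel, then so is $\{(x,y):y\in U\cdot x\}$ for every open $U\subseteq G$.
\item \cite{Bur79} If $E\leq_B{=_\R}$, then some Borel set meets every orbit exactly once.
\item \cite{GJ15,DJK94} If $G$ is countable and abelian, then $E\leq_B E_0$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:select}
Let a Polish group $G$ act on $X$ in a Borel way, let $Y$ be standard Borel, and let $R\subseteq X\times Y$ be a Borel set whose nonempty sections $R^y$ are single orbits. Then $Y'=\{y:R^y\neq\emptyset\}$ is Borel, and there is a Borel map $s\colon Y'\to X$ with $s(y)\in R^y$.
\end{lemma}

\begin{proof}
Let $G$ act on the first coordinate of $R$. The projection to $Y$ reduces the orbit equivalence relation to equality. Fact~\ref{fact:actions}(3) gives a Borel subset of $R$ which projects bijectively onto $Y'$. Now apply the Lusin--Souslin theorem.
\end{proof}

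\subsection{Borel classes}
Borel maps are continuous on dense $G_\delta$ sets. Hence, if $E$ is potentially $\BGamma$, there is a dense $G_\delta$ set $D$ such that $E\cap D^2$ is relatively $\BGamma$ in the original topology. This has the following known consequence (see \cite[Section 3]{Lup22}).

\begin{lemma}\label{lem:coset}
Let $N$ be a subgroup of an abelian Polish group $K$, and $\BGamma$ a Borel class. If the coset relation of $N$ is potentially $\BGamma$, then $N\in\BGamma$.
\end{lemma}

\begin{proof}
Take $D$ as above and a $\BGamma$ set $A\subseteq K^2$ which agrees with the coset relation on $D^2$. For each $a\in K$, the generic $x$ has $x,x+a\in D$. Therefore
\[a\in N\iff\forall^*x\,\big((x,x+a)\in A\big)\iff\exists^*x\,\big((x,x+a)\in A\big).\]
The quantifier $\forall^*$ preserves $\BPi^0_\xi$, and $\exists^*$ preserves $\BSigma^0_\xi$ \cite[22.22]{Kec95}.
\end{proof}

Say that a sequence of ordinals $\langle\alpha_i:i<\omega\rangle$ \textbf{approaches} $\beta$ if it is nondecreasing and $\sup_i(\alpha_i+1)=\beta$. The next lemma is standard.

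\begin{lemma}\label{lem:approx}
Suppose $\langle\alpha_i\rangle$ approaches $\beta$, and $S\subseteq2^\omega$.
\begin{enumerate}
\item If $S\in\BDelta^0_{\beta+1}$, there are $S_i\in\BDelta^0_{\alpha_i+1}$ with $1_{S_i}\to1_S$ pointwise.
\item If $S\in\BSigma^0_{\beta+1}$, there are $S_i\in\BDelta^0_{\alpha_i+1}$ such that $z\in S$ if and only if $z$ lies in only finitely many $S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra $\bigcup_i\BDelta^0_{\alpha_i+1}$. Every $\BSigma^0_\beta$ set is a countable disjoint union of members of $\mathcal A$. It suffices to find $S_i\in\mathcal A$, since we can slow the sequence down: in (1) by starting with empty sets and repeating terms, and in (2) by inserting empty sets.

(1) Cover $2^\omega$ by $\BPi^0_\beta$ sets $C_n$, each contained in $S$ or disjoint from it. Write $C_n$ as a decreasing intersection of sets $C_{n,i}\in\mathcal A$. Put $z\in S_i$ if there is a least $n\leq i$ with $z\in C_{n,i}$, and $C_n\subseteq S$. For large $i$, this $n$ is the least one with $z\in C_n$.

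(2) Write $2^\omega\setminus S$ as a decreasing intersection of $\BSigma^0_\beta$ sets $T_n$, and each $T_n$ as a disjoint union of sets $T_{n,m}\in\mathcal A$. Let the $S_i$ list the $T_{n,m}$, one for each pair $(n,m)$.
\end{proof}

\section{Motivation}\label{sec:motivation}

This section is informal, and the proofs do not depend on it.

Let $\sigma\colon\Z_p^{<\omega}\to\Z_p$ be the sum of the coordinates. For $x\in\Z_p^\omega$, the coset $x+\Z_p^{<\omega}$ splits into $p$ cosets of $\ker\sigma$. Call the set of these $A_p$. The group $\Z_p$ permutes $A_p$ cyclically. Since $\ker\sigma$ is dense, a given $\ker\sigma$-invariant Borel set does not separate the members of $A_p$ when $x$ is generic.

Now fix an infinite set $P$ of primes. A point of $\prod_{p\in P}\Z_p^\omega$ determines a sequence $\langle A_p:p\in P\rangle$, together with a choice function for it. Identify two points if they determine the same sequence and their choice functions agree at almost every $p$. This is a variant of an example of Allison and Shani \cite[Section 5.1]{AS23}. Their idea is that indiscernibility makes the choice function generic over the model generated by the sequence, and that it adds no reals to this model. Its class modulo finite changes then cannot be coded by a set of reals. They iterate the construction, using these classes as the indiscernible objects of the next stage.

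In their argument the primes serve to keep the acting group tame. We use them as invariants. The permutation of $A_p$ is a symmetry of order $p$ which preserves all the relevant Borel information. Suppose we reduce to an action of a group whose discrete quotients are torsion, of orders prime to $p$. The Chinese remainder theorem will let us perform this symmetry while leaving the image fixed, which a reduction cannot tolerate for infinitely many $p$. So the examples attached to almost disjoint sets of primes should share little.

\section{Technical tools}\label{sec:tools}

Section~\ref{sec:products} gives a form of the construction above which can be iterated transfinitely. Section~\ref{sec:types} expresses indiscernibility in terms of countably many Borel sets.

\subsection{Restricted products}\label{sec:products}

\begin{definition}
A \textbf{$p$-triple} $(K,M,\sigma)$ consists of a compact metrizable abelian group $K$ of exponent $p$, a subgroup $M$ carrying a non-Archimedean Polish group topology for which $M\to K$ is continuous, and a homomorphism $\sigma\colon M\to\Z_p$ which is continuous for that topology.
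\end{definition}

Given $p_i$-triples $(K_i,M_i,\sigma_i)$, their \textbf{restricted product} is
\[\rprod_i M_i=\Big\{x\in\prod_iM_i:\sigma_i(x_i)=0\text{ for all but finitely many }i\Big\}.\]
We declare $\prod_i\ker\sigma_i$, with its product topology, to be an open subgroup. It has countable index, so the restricted product is a non-Archimedean Polish group. Its inclusion in $\prod_iK_i$ is continuous. If all $p_i$ equal $p$, then $\sigma(x)=\sum_i\sigma_i(x_i)$ vanishes on this open subgroup, and $(\prod_iK_i,\rprod_iM_i,\sigma)$ is again a $p$-triple.

\begin{lemma}\label{lem:pigroup}
If all $p_i$ lie in $\pi$, then $\prod_iM_i$ and $\rprod_iM_i$ are elementary $\pi$-groups.
\end{lemma}

\begin{proof}
In the restricted product, an open subgroup $V$ contains, for some $n$, every element of $\prod_i\ker\sigma_i$ which vanishes on the first $n$ coordinates. Given $x$, increase $n$ so that $\sigma_i(x_i)=0$ for $i\geq n$. Then $rx\in V$, where $r$ is the least common multiple of the $p_i$ with $i<n$. The full product is treated in the same way, without the maps $\sigma_i$.
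\end{proof}

\subsection{Types}\label{sec:types}
Let a non-Archimedean abelian Polish group $G$ act continuously on a Polish space $X$. The material here is a version of the Scott analysis used in \cite{DG17,All20}.

A countable family $\cB$ of Borel subsets of $X$ is \textbf{admissible} if it contains a basis for the topology, is closed under translation by $G$, and each of its members is invariant under some $V_n$. The sets $V_n\cdot O$, for $O$ in a countable basis, form a basis, and a $V_n$-invariant set has only countably many translates. So any countably many Borel sets, each invariant under some $V_n$, belong to an admissible family.

Fix an admissible $\cB$, and let $\cB_n$ consist of its $V_n$-invariant members. The \textbf{$n$-type} of $x$ is
\[t_n(x)=\{B\in\cB_n:x\in B\}\in 2^{\cB_n}.\]
The countable group $G/V_n$ acts on $2^{\cB_n}$ by translation, and $t_n$ is Borel and equivariant. Let
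\[S_n(x)=\{g\in G:t_n(g\cdot x)=t_n(x)\}.\]
This is a subgroup containing $V_n+G_x$. It decreases with $n$. As $G$ is abelian, it depends only on the orbit of $x$. Define
\[x\approx x'\iff\forall n\,\exists g\in G\,\big(t_n(g\cdot x)=t_n(x')\big).\]

\begin{lemma}\label{lem:types}
The relation $\approx$ is an equivalence relation containing the orbit equivalence relation, and ${\approx}\leq_B E_0^\omega$. If $x\approx x'$, there are $g_n\in G$ such that $g_n\cdot x\to x'$ and $g_m-g_n\in S_n(x)$ whenever $m\geq n$.
\end{lemma}

\begin{proof}
The relation $\approx$ is the preimage under $\langle t_n:n<\omega\rangle$ of the product of the orbit equivalence relations of $G/V_n\curvearrowright2^{\cB_n}$. The first assertion follows by Fact~\ref{fact:actions}(4). For the second, choose $g_n$ with $t_n(g_n\cdot x)=t_n(x')$. Since $\cB_n\subseteq\cB_m$, we have $t_n(g_m\cdot x)=t_n(x')$ for all $m\geq n$. This gives $g_m-g_n\in S_n(x)$. It also gives convergence, because $\cB$ contains a basis.
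\end{proof}

\begin{lemma}\label{lem:cauchy}
Suppose $g_n\cdot x\to x'$, and for each $k$ we have $g_m-g_n\in V_k+G_x$ for all sufficiently large $m,n$. Then $x'\in G\cdot x$.
\end{lemma}

\begin{proof}
After passing to a subsequence, $g_{k+1}-g_k\in v_k+G_x$ with $v_k\in V_k$. Then $g_n\cdot x=(g_0+\sum_{k<n}v_k)\cdot x$, which converges to $(g_0+\sum_kv_k)\cdot x$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We now build the relations for Theorem~\ref{thm:main}. Polishable subgroups of all these Borel ranks are known to exist (see \cite{HKL98,Lup22}). What we need are examples which split as products over the primes, with each factor simpler than the whole.

For each countable $\beta\geq1$ fix a sequence $\langle\beta_i:i<\omega\rangle$ approaching $\beta$. Define $p$-triples $(K_{p,\beta},M_{p,\beta},\sigma_{p,\beta})$ by recursion. For $\beta=0$ take $(\Z_p,\Z_p,\mathrm{id})$. For $\beta\geq1$ take the restricted product of the triples with indices $\beta_i$. Thus $M_{p,1}=\Z_p^{<\omega}$, with $\sigma_{p,1}$ the sum of the coordinates. In this section Borel classes refer to the compact topologies.

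\begin{lemma}\label{lem:rank}
The group $M_{p,\beta}$ is the intersection of a $\BPi^0_{\beta+1}$ set and a $\BSigma^0_{\beta+1}$ set, so it is $\BDelta^0_{\beta+2}$. It is $\BSigma^0_{\beta+1}$ if $\beta$ is a limit. The fibers of $\sigma_{p,\beta}$ are relatively $\BDelta^0_{\beta+1}$ in $M_{p,\beta}$.
\end{lemma}

\begin{proof}
The case $\beta=0$ is trivial. Let $\beta\geq1$ and $L=\prod_iM_{p,\beta_i}$. By induction the $i$th factor is $\BDelta^0_{\beta_i+2}$. So $L$ is $\BPi^0_{\beta+1}$, and is $\BPi^0_\beta$ if $\beta$ is a limit. Also by induction, any condition on finitely many of the values $\sigma_{p,\beta_i}(x_i)$ is relatively $\BDelta^0_\beta$ in $L$. The fiber of $\sigma_{p,\beta}$ over $a$ is the set of $x\in L$ such that
\[\exists n\,\Big(\sum_{i<n}\sigma_{p,\beta_i}(x_i)=a\ \text{ and }\ \forall i\geq n\ \sigma_{p,\beta_i}(x_i)=0\Big).\]
It is therefore relatively $\BSigma^0_{\beta+1}$ in $L$. These $p$ sets partition $M_{p,\beta}$, and all the assertions follow.
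\end{proof}

The next lemma takes the place of the indiscernibility arguments of \cite{AS23}. Part (1) shows that no simpler sets can separate the fibers of $\sigma_{p,\beta}$.

\begin{lemma}\label{lem:hard}
Let $S\subseteq2^\omega$.
\begin{enumerate}
\item If $S\in\BDelta^0_{\beta+1}$, there is a continuous $\varphi\colon2^\omega\to K_{p,\beta}$ with range in $M_{p,\beta}$ and $\sigma_{p,\beta}\circ\varphi=1_S$.
\item If $S\in\BSigma^0_{\beta+1}$, $\langle\alpha_i\rangle$ approaches $\beta$, and $p_i$ are any primes, then $S$ is a continuous preimage of $\rprod_iM_{p_i,\alpha_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction. For $\beta=0$ take $\varphi=1_S$. Otherwise take $S_i\in\BDelta^0_{\beta_i+1}$ converging to $S$, by Lemma~\ref{lem:approx}(1), and put $S_{-1}=\emptyset$. Apply the induction hypothesis at $\beta_i$ to $S_i$ and to $S_{i-1}$, and subtract the two maps. This gives a continuous $\varphi_i\colon2^\omega\to K_{p,\beta_i}$ with range in $M_{p,\beta_i}$ and
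\[\sigma_{p,\beta_i}\circ\varphi_i=1_{S_i}-1_{S_{i-1}}.\]
At each point these values are eventually $0$ and add up to the value of $1_S$. So $\varphi=\langle\varphi_i:i<\omega\rangle$ works.

(2) Take $S_i$ as in Lemma~\ref{lem:approx}(2), and apply (1) to $S_i$ on the $i$th coordinate.
\end{proof}

\begin{proposition}\label{prop:examples}
Let $\BGamma$ be as in Theorem~\ref{thm:main}. One can assign to each set $P$ of primes a Borel equivalence relation $R_P$, induced by a continuous action of a $P$-group, so that:
\begin{enumerate}
\item if $P$ is finite, then $R_P$ is in $\BGamma$;
\item if $P$ is infinite, then $R_P$ is not potentially $\BGamma$;
\item if $P$ and $Q$ are disjoint, then $R_{P\cup Q}$ is isomorphic to $R_P\times R_Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
The relation $R_P$ will be the coset relation of a product, full or restricted, indexed by $P$. This gives (3), and Lemma~\ref{lem:pigroup} gives the action of a $P$-group. By Lemma~\ref{lem:coset}, it suffices to check that each factor is in $\BGamma$ and that the group is not in $\BGamma$ when $P$ is infinite.

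Suppose first that $\BGamma=\BPi^0_{\beta+1}$, or that $\beta$ is a limit and $\BGamma$ is $\BPi^0_\beta$ or $\BSigma^0_\beta$. Use
\[\rprod_{p\in P}M_{p,\beta_p}\ \leq\ \prod_{p\in P}K_{p,\beta_p}.\]
Each factor is $\BDelta^0_{\beta_p+2}$, hence in $\BGamma$. If $P$ is infinite, then $\langle\beta_p:p\in P\rangle$ approaches $\beta$. By Lemma~\ref{lem:hard}(2) the group is not $\BPi^0_{\beta+1}$, so it is not in $\BGamma$.

In the remaining cases, $\BGamma=\BSigma^0_{\beta+2}$ with $\beta\geq2$, or $\BGamma=\BSigma^0_{\beta+1}$ with $\beta$ a limit. Use
\[\prod_{p\in P}M_{p,\beta}\ \leq\ \prod_{p\in P}K_{p,\beta}.\]
Each factor is in $\BGamma$ by Lemma~\ref{lem:rank}. By Lemma~\ref{lem:hard}(2), every $\BSigma^0_{\beta+1}$ subset of $2^\omega$ is a continuous preimage of each factor. If $P$ is infinite, it follows that every $\BPi^0_{\beta+2}$ subset of $2^\omega$ is a continuous preimage of the product. So the product is not $\BSigma^0_{\beta+2}$, and hence not in $\BGamma$.
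\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section we bound the complexity of common lower bounds, and finish the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $E$ be induced by the $\pi$-group $G$ acting on $X$. Let $\rho$ be a Borel reduction of $F$ to the orbit equivalence relation of the $\pi'$-group $H$ acting on $Y$. Let $V_n$ and $V'_n$ be the fixed bases of $G$ and $H$. We let $G\times H$ act on $X\times Y$, and use the basis $V_n\times V'_n$.

We begin with a reflection argument, as in \cite[Section 2]{All20}. Consider the following property of a set $R\subseteq X\times Y$:
\begin{equation}\label{eq:functional}
(x,y),(x',y)\in R\implies x\mathrel{E}x'.
\end{equation}
Let $R_0$ be the saturation under $G\times H$ of the set of all pairs $(f(u),\rho(u))$. This set is analytic. It satisfies \eqref{eq:functional}, since $\rho$ is a reduction and $f$ is a homomorphism. As $E$ is Borel, the property is $\BPi^1_1$ on $\BSigma^1_1$. By the first reflection theorem \cite[35.10]{Kec95}, some Borel $R_1\supseteq R_0$ has it. The Vaught transform
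\[R=\{(x,y):\forall^*(g,h)\ (g\cdot x,h\cdot y)\in R_1\}\]
is Borel and invariant, and contains $R_0$. It also satisfies \eqref{eq:functional}: if $(x,y),(x',y)\in R$, a single $(g,h)$ moves both pairs into $R_1$. Its nonempty sections $R^y$ are thus $G$-orbits. Lemma~\ref{lem:select} gives a Borel map $s$, defined on the projection of $R$ to $Y$, with $s(y)\in R^y$.

For $k\leq n$ put
\[B_{k,n}=\{(x,y)\in R:\forall^*h\in V'_n\ \ s(h\cdot y)\in V_k\cdot x\}.\]
This set is Borel by Fact~\ref{fact:actions}(2), and invariant under $V_k\times V'_n$. Fix an admissible family on $X\times Y$ containing every $B_{k,n}$, with the associated $S_n(z)$ and $\approx$.

\begin{claim}\label{claim:pinned}
If $z=(x,y)\in R$, then for each $k$ there is $n$ such that $S_n(z)\subseteq(V_k+G_x)\times H$.
\end{claim}

\begin{proof}
For every $h\in H$ we have $s(h\cdot y)\in G\cdot x$. Since $G/V_k$ is countable, there is $g_0$ such that $\{h:s(h\cdot y)\in(g_0+V_k)\cdot x\}$ is nonmeager. This Borel set is comeager in some coset $h_0+V'_n$ with $n\geq k$. That is,
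\[(g_0\cdot x,\ h_0\cdot y)\in B_{k,n}.\]
Let $(g,h)\in S_n(z)$. The order of $g$ modulo $V_n$ and the order of $h$ modulo $V'_n$ are coprime. By the Chinese remainder theorem, some multiple of $(g,h)$ lies in $(g,0)+V_n\times V'_n$. Hence $(g,0)\in S_n(z)$. As $S_n$ is constant on orbits and $B_{k,n}$ is invariant under $V_n\times V'_n$, we get
\[((g+g_0)\cdot x,\ h_0\cdot y)\in B_{k,n}.\]
So for generic $h'\in V'_n$, the point $s((h'+h_0)\cdot y)$ lies in both $(g_0+V_k)\cdot x$ and $(g+g_0+V_k)\cdot x$. Therefore $g\in V_k+G_x$.
\end{proof}

Suppose $(x,y)\in R$ and $(x,y)\approx(x',y')$. Take $(g_n,h_n)$ as in Lemma~\ref{lem:types}. Then $g_n\cdot x\to x'$, and by the claim the sequence $g_n$ satisfies the hypothesis of Lemma~\ref{lem:cauchy}. So $x\mathrel{E}x'$.

Finally, let $t(u)$ be the image of $(f(u),\rho(u))$ under a Borel reduction of $\approx$ to $E_0^\omega$. If $u\mathrel{F}u'$, the two pairs lie in one orbit, so $t$ is a homomorphism. All these pairs lie in $R$, so the previous paragraph gives the required implication.
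\end{proof}

\begin{corollary}\label{cor:cancel}
Let $E$ and $F$ be as in Theorem~\ref{thm:factor}, and let $D$ be any equivalence relation on a Polish space. If $F\leq_B D\times E$, then $F\leq_B D\times E_0^\omega$.
\end{corollary}

\begin{proof}
Let $u\mapsto(d(u),f(u))$ be a reduction, and apply the theorem to $f$. Then $u\mapsto(d(u),t(u))$ is a reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix continuum many infinite sets of primes with pairwise finite intersections, and consider the relations $R_P$ of Proposition~\ref{prop:examples} for $P$ in this family. None is potentially $\BGamma$. Suppose that $F\leq_B R_P$ and $F\leq_B R_Q$ for distinct members $P,Q$. Put $\pi=P\setminus Q$. Then $R_P$ is isomorphic to $R_{P\cap Q}\times R_\pi$, and $R_Q$ is induced by a $\pi'$-group. By Corollary~\ref{cor:cancel},
\[F\leq_B R_{P\cap Q}\times E_0^\omega.\]
The relation on the right is in $\BGamma$, because $P\cap Q$ is finite and $E_0^\omega$ is $\BPi^0_3$.
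\end{proof}

\section{A dichotomy for abelian groups}\label{sec:dichotomy}

Here we prove Theorem~\ref{thm:dichotomy} and Corollary~\ref{cor:minimal}. The first lemma shows that the two alternatives exclude each other.

\begin{lemma}\label{lem:EJ}
If $J$ is sparse, then $E_J$ is not potentially $\BPi^0_3$.
\end{lemma}

\begin{proof}
Otherwise $E_J$ is relatively $\BPi^0_3$ on some $D=\bigcap_nD_n$, with each $D_n$ dense open in $2^{\omega\times\omega}$. Given $n$ and a finite set of coordinates, there is a finite partial function, with domain disjoint from that set, all of whose total extensions lie in $D_n$. Choose such functions recursively, one for each $n$, with disjoint domains, leaving infinitely many coordinates of each row unused. Copying the $k$th row of $b$ into the unused coordinates of row $k$ gives a continuous reduction of $E_J$ to $E_J\rest D$. So $E_J$ itself is $\BPi^0_3$.

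Let $S\subseteq2^\omega$ be $\BSigma^0_3$ and not $\BPi^0_3$. By Lemma~\ref{lem:approx} there are $\BDelta^0_2$ sets $S_k$ such that $S$ is the set of points lying in finitely many of them, and clopen sets $S_{k,i}$ converging to $S_k$. Put $S_{k,-1}=\emptyset$, and define
\[b_z(k,i)=1_{S_{k,i-1}}(z),\qquad b'_z(k,i)=1_{S_{k,i}}(z).\]
Then $b_z\mathrel{E_0^\omega}b'_z$, and the $k$th row of $b'_z-b_z$ has sum $1_{S_k}(z)$. Since $J$ is sparse, $z\in S$ if and only if $b_z\mathrel{E_J}b'_z$. So $S$ is $\BPi^0_3$, a contradiction.
\end{proof}

From now on $G$ is a non-Archimedean abelian Polish group acting continuously on $X$, with orbit equivalence relation $E$.

\begin{lemma}\label{lem:topology}
There is a finer Polish topology on $X$, for which the action is still continuous, with an admissible family $\cB$ of clopen sets such that $V_n\cdot B\in\cB$ for all $B\in\cB$ and all $n$.
\end{lemma}

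\begin{proof}
Start with an admissible family $\mathcal C_0$ of open sets. Let $\mathcal C_{i+1}$ be the Boolean algebra generated by the sets $B$ and $V_n\cdot B$, for $B\in\mathcal C_i$ and $n<\omega$. These generators are open in the topology generated by $\mathcal C_i$, so each step adds countably many closed sets to a Polish topology. By \cite[13.2, 13.3]{Kec95}, each $\mathcal C_i$ generates a Polish topology, and so does $\cB=\bigcup_i\mathcal C_i$. The basis $\cB$ is closed under translation, and each member is invariant under an open subgroup. Hence the action is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We work with the topology and the family $\cB$ of Lemma~\ref{lem:topology}. Each $t_n$ is then continuous, and together they separate points. In particular $\bigcap_nS_n(x)=G_x$. Moreover,
\begin{equation}\label{eq:recur}
g\in S_n(x)\implies x\in\overline{(g+V_n)\cdot x}.
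\end{equation}
Indeed, if $x\in B\in\cB$, then $x\in V_n\cdot B\in\cB_n$. So $g\cdot x\in V_n\cdot B$, and $(g+V_n)\cdot x$ meets $B$.

Suppose that for all $x$ and $k$ there is $n$ with $S_n(x)\subseteq V_k+G_x$. By Lemmas~\ref{lem:types} and~\ref{lem:cauchy}, $E$ equals $\approx$, and alternative (1) holds.

So fix $x$ and $k_0$ such that none of the groups $S_n=S_n(x)$ is contained in $V_{k_0}+G_x$. We will produce $J$ and a reduction of $E_J$ to $E$.

\begin{claim}
For some $m$, the group $T=\bigcap_n(V_m+S_n)$ contains no $S_n$.
\end{claim}

\begin{proof}
This is the usual open mapping argument. If the claim fails, there are numbers $n(m)\geq m$ with $S_{n(m)}\subseteq V_m+S_{n(m+1)}$ for all $m$. Given $g\in S_{n(k_0)}$, choose successively $v_l\in V_l$, for $l\geq k_0$, so that $g-\sum_{k_0\leq l<m}v_l\in S_{n(m)}$ for all $m\geq k_0$. Let $v=\sum_lv_l\in V_{k_0}$. Then $g-v\in S_{n(m)}+V_m\subseteq S_m$ for all $m\geq k_0$, so $g-v\in G_x$. Thus $S_{n(k_0)}\subseteq V_{k_0}+G_x$, a contradiction.
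\end{proof}

Fix such $m$ and $T$. We have $V_m\subseteq T$ and $T=\bigcap_n(T+S_n)$. Fix also a dense sequence $\lambda_0,\lambda_1,\dots$ in $G$.

We choose numbers $m\leq n_0<n_1<\cdots$, elements $g_k\in S_{n_k}\setminus T$, and primes $q_k$ by recursion. Suppose $n_k$ is given, and take $g\in S_{n_k}\setminus T$. If $G$ is not elementary, put $g_k=g$ and $q_k=2$. If $G$ is elementary, then modulo $V_{n_k}$ the element $g$ is a sum of multiples of itself which have prime order. One of them lies outside $T$. Call it $g_k$, and let $q_k$ be its order, so that $q_kg_k\in V_{n_k}$. In both cases
\begin{equation}\label{eq:multiples}
cg_k\notin T\quad\text{for }0<c<q_k.
\end{equation}
A finite set disjoint from $T$ is disjoint from $T+S_n$ for large $n$. So we can choose $n_{k+1}>n_k$ such that $g_k\notin T+S_{n_{k+1}}$ and
\begin{equation}\label{eq:thin}
\lambda_i-\sum_{l\leq k}c_lg_l\in T+S_{n_{k+1}}\implies\lambda_i-\sum_{l\leq k}c_lg_l\in T
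\end{equation}
whenever $i\leq k$ and $0\leq c_l<q_l$ for $l\leq k$. All these properties pass to subsequences. We may therefore assume that $\bar q$ is constant or strictly increasing. If $G$ has exponent $p$, every $q_k$ is $p$.

Define
\[J=\Big\{c\in\Z^\omega:\exists\gamma\in G\ \forall k\ \Big(\gamma-\sum_{l<k}c_lg_l\in S_{n_k}\Big)\Big\}.\]

\begin{claim}
$J$ is sparse. If $G$ is elementary, then $J=J_{\bar q}$.
\end{claim}

\begin{proof}
The pairs $(c,\gamma)$ in the definition form a closed subgroup of $\Z^\omega\times G$, which projects onto $J$. If the series $\sum_lc_lg_l$ has $c_lg_l\in V_{n_l}$ for all large $l$, then its sum witnesses $c\in J$. So $J$ contains all finitely supported sequences, and contains $J_{\bar q}$ when $G$ is elementary.

Now suppose $c\in J$, with witness $\gamma$, and $0\leq c_k<q_k$ for all $k$. Choose $i$ with $\lambda_i-\gamma\in T$. By \eqref{eq:thin}, $\lambda_i-\sum_{l\leq k}c_lg_l\in T$ for all $k\geq i$. So $c_kg_k\in T$ for $k>i$, and $c_k=0$ by \eqref{eq:multiples}. This shows that $J$ is sparse. In the elementary case, reducing each $c_k$ modulo $q_k$ shows that $J\subseteq J_{\bar q}$.
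\end{proof}

The reduction comes from a Cantor scheme of the Glimm--Effros kind (compare \cite{HS99,HK01}). Identify $(2^\omega)^\omega$ with $2^\omega$ by a bijection $\omega\times\omega\to\omega$, and let $k(j)$ be the row of the coordinate $j$. Fix a compatible complete metric on $X$ bounded by $1$. We choose clopen neighborhoods $O_j$ of $x$ and elements
\[\delta_j\in g_{k(j)}+V_{n_{k(j)}}.\]
Writing $\theta(s)=\sum_{i<j}s(i)\delta_i$ for $s\in2^j$, we require:
\begin{enumerate}
\item[(a)] $O_{j+1}\cup\delta_j\cdot O_{j+1}\subseteq O_j$;
\item[(b)] $\theta(s)\cdot O_j$ has diameter at most $2^{-j}$ for $s\in2^j$;
\item[(c)] if $s,s'\in2^j$, $i,n<j$, and $\theta(s')-\theta(s)-\lambda_i\notin S_n$, then $t_n[\theta(s')\cdot O_j]$ and $t_n[(\lambda_i+\theta(s))\cdot O_j]$ are disjoint.
\end{enumerate}
Begin with $O_0=X$. Given $O_j$, use \eqref{eq:recur} to choose $\delta_j$ with $\delta_j\cdot x\in O_j$. Every sufficiently small clopen neighborhood $O_{j+1}$ of $x$ then works. For (c), note that the hypothesis says $t_n(\theta(s')\cdot x)\neq t_n((\lambda_i+\theta(s))\cdot x)$, and that $t_n$ is continuous.

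Let $\varphi(b)$ be the unique point of $\bigcap_j\theta(b\rest j)\cdot O_j$. Then $\varphi$ is continuous, and $\varphi(b)=\lim_j\theta(b\rest j)\cdot x$. Fix $b,b'$ and put $d_j=b'(j)-b(j)$.

\begin{claim}
For $\gamma\in G$, we have $\gamma\cdot\varphi(b)=\varphi(b')$ if and only if
\begin{equation}\label{eq:weak}
\text{for every }n,\quad\sum_{i<j}d_i\delta_i\in\gamma+S_n\ \text{ for all large }j.
\end{equation}
\end{claim}

\begin{proof}
Suppose $\gamma\cdot\varphi(b)=\varphi(b')$. Given $n$, choose $\lambda_i\in\gamma+V_n$. Then $t_n(\lambda_i\cdot\varphi(b))=t_n(\varphi(b'))$. By (c), $\theta(b'\rest j)-\theta(b\rest j)\in\lambda_i+S_n=\gamma+S_n$ for $j>i,n$. Conversely, \eqref{eq:weak} says that $\theta(b'\rest j)\cdot x$ and $(\gamma+\theta(b\rest j))\cdot x$ have the same $n$-type for large $j$. By continuity, $\varphi(b')$ and $\gamma\cdot\varphi(b)$ have the same $n$-type for every $n$, so they are equal.
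\end{proof}

It remains to see that \eqref{eq:weak} holds for some $\gamma$ exactly when $b\mathrel{E_J}b'$. If it holds, then for each $k$ we have $d_j\delta_j\in S_{n_{k+1}}$ for all large $j$. When $k(j)=k$ we have $\delta_j\in g_k+T$, so $\delta_j\notin S_{n_{k+1}}$. As $d_j\in\{-1,0,1\}$, it follows that $d$ has finite support in each row. So both conditions imply $b\mathrel{E_0^\omega}b'$, and we may assume this.

Let $c_k=\sum_{k(j)=k}d_j$. Then $\sum_{k(j)=k}d_j\delta_j=c_kg_k+v_k$ with $v_k\in V_{n_k}$. Put $v=\sum_kv_k$. Every $\delta_j$ with $k(j)\geq k$ lies in $S_{n_k}$, as does $\sum_{l\geq k}v_l$. Hence for each $k$ and all large $j$,
\[\sum_{i<j}d_i\delta_i\equiv v+\sum_{l<k}c_lg_l\pmod{S_{n_k}}.\]
Thus \eqref{eq:weak} holds if and only if $\gamma-v$ witnesses $c\in J$. Therefore $\varphi$ reduces $E_J$ to $E$. Together with Lemma~\ref{lem:EJ}, this proves the theorem.
\end{proof}

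\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
Let $C_{\bar q}$ be the coset relation of $\rprod_kM_{q_k,1}$ in $\prod_k\Z_{q_k}^\omega$. By Lemma~\ref{lem:pigroup} the acting group is elementary, and it has exponent $p$ if $\bar q$ is constantly $p$. The inclusions $\{0,1\}\subseteq\Z_{q_k}$ reduce $E_{\bar q}$ to $C_{\bar q}$. For a reduction in the other direction, replace each entry $a\in\{0,\dots,q_k-1\}$ of row $k$ by the word $1^a0^{q_k-1-a}$.

Let $f$ be a Borel reduction of $F$ to $C_{\bar q}$. The set $\{(u,y):f(u)\mathrel{C_{\bar q}}y\}$ is Borel, and its nonempty sections over points $y$ are single $F$-classes. By Lemma~\ref{lem:select}, $F$ is Borel bireducible with the restriction of $C_{\bar q}$ to an invariant Borel set. By Fact~\ref{fact:actions}(1) and Theorem~\ref{thm:dichotomy}, $C_{\bar r}\leq_B F$ for some $\bar r$ which is constant or strictly increasing. If $\bar q$ is constant we can take $\bar r=\bar q$, which proves (1).

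Suppose $\bar q$ is strictly increasing. If $\bar r$ were constantly $p$, write $C_{\bar q}=D\times E$, where $D$ comes from the row with $q_k=p$ and is trivial if there is no such row. Then $D$ is $\BSigma^0_2$ and $E$ is induced by a $\{p\}'$-group. Corollary~\ref{cor:cancel} gives $C_{\bar r}\leq_B D\times E_0^\omega$, contradicting Lemma~\ref{lem:EJ}. So $\bar r$ is strictly increasing.

Let $F_0$ and $F_1$ be the coset relations attached to the even and odd subsequences of $\bar r$. Both reduce to $C_{\bar r}$, by filling the other rows with zeros. Neither is potentially $\BPi^0_3$, by Lemma~\ref{lem:EJ}. They involve disjoint sets of primes, so by Theorem~\ref{thm:factor} their common lower bounds are Borel reducible to $E_0^\omega$.
\end{proof}

\end{document}
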